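\documentclass[12pt]{amsproc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Class intersections of partial difference sets]{Class intersections of partial difference sets without coprimality hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
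Let $D$ be a regular $(v,k,\lambda,\mu)$-partial difference set in a group $G$, with $0<\mu<k$, integral eigenvalues $\theta_1,\theta_2$, and discriminant $\Delta$. Nelson and Swartz determined $|g^G\cap D|$ when $g$ lies outside the kernel of a linear character of order coprime to $\Delta$. We remove both the linear character and the coprimality: $|C_G(g)||g^G\cap D|$ equals $k-\theta_1$ or $k-\theta_2$ whenever the order of $g$ does not divide $\Delta/\rad(\Delta)$. This bound is attained, and it cannot be replaced by $\sqrt\Delta$. For the cosets of a normal subgroup with abelian quotient, we prove the corresponding formula with the optimal bound $\sqrt\Delta$. We deduce that $\Delta$ is even whenever $v$ is even, and that $G$ is a Frobenius or $2$-Frobenius group of odd order whenever $\gcd(v,\Delta)=1$.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-subset $D$ of a group $G$ of order $v$ is a $(v,k,\lambda,\mu)$-\textit{partial difference set} (PDS) if the number of ways to write $g\neq1$ as $xy^{-1}$ with $x,y\in D$ is $\lambda$ for $g\in D$ and $\mu$ for $g\notin D$. It is \textit{regular} if it is inverse closed and omits $1$. The Cayley graph $\Cay(G,D)$ is then a strongly regular graph (SRG), with nonprincipal eigenvalues
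\[\theta_1,\theta_2=\tfrac12\bigl(\lambda-\mu\pm\sqrt\Delta\bigr),\qquad \Delta=(\lambda-\mu)^2+4(k-\mu).\]
We keep the standing assumptions of \cite{NS}: $D$ is regular, $D\ne G-\{1\}$, $0<\mu<k$, and $\sqrt\Delta$ is an integer.

The general restrictions known for nonabelian $G$ concern the class function
\[\Phi(g)=|C_G(g)||g^G\cap D|,\]
which counts the vertices that $g$ maps to a neighbor. De Winter, Kamischke, and Wang \cite{DKW} determined this count modulo $\sqrt\Delta$, and Swartz and Tauscheck \cite{ST} applied their congruence to PDSs. Building on work of Ott, Nelson and Swartz obtained exact values. They showed that if $G/N$ is abelian of order coprime to $\Delta$, then for some $\alpha\in\{1,2\}$ and all $g\notin N$,
\begin{equation}\label{eq:NS}
\Phi(g)=k-\theta_\alpha\qquad\text{and}\qquad |Ng\cap D|=\frac{k-\theta_\alpha}{|G:N|};
\end{equation}
see \cite[Theorems 3.12, 3.17]{NS}. More recently, Ishida \cite[Proposition 4.4]{Ishida} proved an exact formula for automorphisms of prime order $p$ of an SRG, which yields $\Phi(g)$ when $g$ has order $p$ and $p\nmid\Delta$. Both methods separate the two eigenspaces modulo $p$, so neither applies at a prime dividing $\Delta$ (see \cite[Remark 3.5(4)]{NS}).

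Our aim is to prove \eqref{eq:NS} under a hypothesis on the order of $g$ alone. Let $\rad(\Delta)$ be the product of the distinct primes dividing $\Delta$, and set
\[\Delta_0=\Delta/\rad(\Delta).\]
Our main result, Theorem \ref{thm:class}, shows that in every group $G$,
\[g^{\Delta_0}\neq1\quad\Longrightarrow\quad\Phi(g)=k-\theta_\alpha,\]
where $\alpha$ is the unique index for which the order of $g$ divides $k-\theta_\alpha$. Here $G$ may be perfect, or a $p$-group, and every prime divisor of $v$ may divide $\Delta$. For abelian $G/N$, the second formula in \eqref{eq:NS} holds as soon as $g^{\sqrt\Delta}\notin N$ (Theorem \ref{thm:coset}).

It follows that $\lambda-\mu$ is even whenever $v$ is even (Theorem \ref{thm:parity}). When $\gcd(v,\Delta)=1$, every class intersection is determined, and $G$ is a Frobenius or $2$-Frobenius group of odd order (Theorem \ref{thm:structure}). We also extend the coset formula to nonabelian quotients and remove the solvability hypothesis from the congruence in \cite[Theorem 3.14]{NS}.

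The bound $\Delta_0$ resembles a theorem of Wilde \cite[Theorem 2.1]{Wilde}, proved by a different method: if $\chi\in\Irr(G)$ is nonzero on an element of order $n$, then $n\rad(n)$ divides $(|G|/\chi(1))^2$. Wilde conjectured that $n$ divides $|G|/\chi(1)$, and a proof has been announced in \cite{WildeProof}. One might similarly hope to replace $\Delta_0$ by $\sqrt\Delta$. We show that this is false: in a group of order $144$ there is a PDS with $\sqrt\Delta=12$ for which $\Delta_0=24$ is the exact bound. The statement about matrices that underlies our theorem is sharp at every prime power. We do not know whether PDSs attain the bound for every value of $\Delta$.

Section \ref{sect:prelims} collects background on PDSs, local rings, and prime graphs. Section \ref{sect:main} contains the intersection formulas and their applications, and Section \ref{sect:sharp} contains the examples showing sharpness.

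\section{Preliminaries}\label{sect:prelims}

We write $n_p$ for the largest power of the prime $p$ dividing $n$, and $J$ or $J_n$ for an all-ones matrix. Note that $\sqrt\Delta$ divides $\Delta_0$, and that
\begin{equation}\label{eq:prime}
\ell\nmid\Delta_0\iff\text{some prime $p$ dividing $\ell$ satisfies }\Delta_p\mid\ell_p.
\end{equation}

\subsection{Partial difference sets}
Identifying subsets of $G$ with their sums in $\Z[G]$, we have
\begin{equation}\label{eq:D}
(D-\theta_1)(D-\theta_2)=\mu G,\qquad (k-\theta_1)(k-\theta_2)=\mu v;
\end{equation}
see \cite{Ma}. In particular, $\xi(D)\in\{\theta_1,\theta_2\}$ for every nonprincipal linear character $\xi$. Since $\theta_1\theta_2=\mu-k<0$, we have $k-\theta_2>k-\theta_1=\mu-\theta_1(\theta_2+1)\ge\mu$. Equality would give $\theta_2=-1$ and $v=k+1$, so \eqref{eq:D} yields
\begin{equation}\label{eq:range}
0<k-\theta_\alpha<v\qquad(\alpha=1,2).
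\end{equation}
Let $m_\alpha$ be the multiplicity of $\theta_\alpha$ in $\Cay(G,D)$. Then $m_1+m_2=v-1$ and $k+m_1\theta_1+m_2\theta_2=0$. Hence, for $\{\alpha,\beta\}=\{1,2\}$,
\begin{equation}\label{eq:mult}
m_\alpha(\theta_\beta-\theta_\alpha)=(k-\theta_\beta)+v\theta_\beta.
\end{equation}

For a normal subgroup $N$ of $G$, let $A_N$ be the matrix indexed by $G/N$ whose $(x,y)$-entry is the number of elements of $D$ in the coset $xy^{-1}$. It is symmetric with row sums $k$, and
\[(A_N-\theta_1I)(A_N-\theta_2I)=\mu|N|J\]
by \eqref{eq:D}. The permutation matrix $P$ of right multiplication by $Ng$ commutes with $A_N$, and
\begin{equation}\label{eq:trace}
\tr(A_NP)=\sum_{x\in G/N}|x(Ng)x^{-1}\cap D|=|C_{G/N}(Ng)|\,|Ng^G\cap D|,
\end{equation}
where $Ng^G$ is the union of the cosets conjugate to $Ng$.

\subsection{Local rings}\label{subsec:local}
Fix an integer $\ell>1$ and a prime $p$ dividing $\ell$. Let $\frakR$ be the localization of $\Z[e^{2\pi i/\ell}]$ at a prime ideal containing $p$. It is a discrete valuation ring, with maximal ideal $\p$ and residue field $\F$ of characteristic $p$. Let $\eta$ be a primitive $p$th root of unity, and put
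\[\varpi=\eta-1,\qquad \nu(x)=1+x+\dots+x^{\ell-1}.\]
Recall that $\varpi^{p-1}/p$ is a unit of $\frakR$, and that $\varpi/(\zeta-1)\in\p$ whenever $\zeta^\ell=1\neq\zeta^p$.

\begin{lem}\label{lem:local}
Let $\zeta^\ell=1$, let $t$ be an indeterminate, and put $x=\zeta(1+\varpi t)$.
\begin{itemize}
\item[(i)] The coefficients of $x^\ell-1$ lie in $\ell_p\p$.
\item[(ii)] If $\zeta^p\ne1$, then the coefficients of $\nu(x)$ lie in $\ell_p\p$.
\item[(iii)] If $\zeta=1$, then $\nu(x)/\ell_p\in\frakR[t]$, and its reduction modulo $\p$ has degree at most $p-1$.
\end{itemize}
\end{lem}
\begin{proof}
The coefficient of $t^{j-1}$ in $\nu(1+\varpi t)$ is $\frac\ell j\binom{\ell-1}{j-1}\varpi^{j-1}$. If $j_p=p^e$, then $(j-1)/(p-1)\ge e$, with strict inequality for $j>p$. This proves (iii). Part (i) follows from $x^\ell-1=\varpi t\,\nu(1+\varpi t)$. For (ii), put $w=\varpi/(\zeta-1)\in\p$. Then $\nu(x)=wt\,\nu(1+\varpi t)/(1+\zeta wt)$, and $1+\zeta wt$ is a unit of $\frakR[[t]]$.
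\end{proof}

\subsection{Prime graphs}
The \textit{prime graph} of $G$ has the prime divisors of $|G|$ as vertices, with $p$ adjacent to $q$ if $G$ has an element of order $pq$. We use the following theorem of Gruenberg and Kegel; see \cite[Theorem A and its corollary]{Williams}.

\begin{thm}\label{thm:GK}
Let $G$ be solvable with disconnected prime graph. Then $G$ has normal subgroups $K<L<G$ such that $G/K$ is a Frobenius group with kernel $L/K$, and either $K=1$ or $L$ is a Frobenius group with kernel $K$. The prime graph has exactly two components, one of which consists of the primes dividing $|L:K|$.
\end{thm}

When $K\neq1$, the group is called \textit{$2$-Frobenius}. In either case,
\begin{equation}\label{eq:frob}
|K|\equiv1\pmod{|L:K|},\qquad |L:K|\equiv1\pmod{|G:L|}.
\end{equation}

\section{The intersection formulas}\label{sect:main}

Subsections \ref{subsec:class} and \ref{subsec:coset} treat conjugacy classes and cosets, with no condition on $\gcd(v,\Delta)$. Subsection \ref{subsec:coprime} draws consequences at the primes dividing $v$ but not $\Delta$, and Subsection \ref{subsec:app} applies them to particular parameters. Throughout, $G$ and $D$ satisfy the standing assumptions.

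\subsection{Intersections of $D$ with conjugacy classes}\label{subsec:class}

As in \cite[Theorem 3.8]{NS}, we compare the dimensions of eigenspaces at two characters that agree modulo $\p$. When $p\mid\Delta$, the projections onto these eigenspaces need not be integral, so we cannot reduce them modulo $\p$. Instead, we join the two projections by a polynomial family of matrices $F(t)$. Lemma \ref{lem:local} makes $F^2-F$ integral, and this is enough to reduce the characteristic polynomial of $F$.

\begin{prop}\label{prop:matrix}
Let $A$ be a symmetric integer matrix with row sums $k$ such that $(A-\theta_1I)(A-\theta_2I)=cJ$ for integers $c$ and $\theta_1>\theta_2$. Put $\Delta=(\theta_1-\theta_2)^2$. Let $P$ be a permutation matrix that commutes with $A$ and has all cycles of length $\ell$. If $\ell\nmid\Delta_0$, then
\[\tr(AP)\in\{k-\theta_1,\,k-\theta_2\}.\]
\end{prop}

\begin{proof}
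Choose $p$ as in \eqref{eq:prime}, and use the notation of Subsection \ref{subsec:local}. Then $\ell_p/\Delta\in\frakR$.

Order the indices so that $P=I_n\otimes T$, where $T$ is the matrix of an $\ell$-cycle. Then $A$ is an $n\times n$ array of circulant blocks, so $A=B(T)$ for some $B(x)\in M_n(\Z[x])$. Put $E(x)=(B(x)-\theta_2I)/\sqrt\Delta$. The equation for $A$ gives
\begin{equation}\label{eq:E}
E(x)^2-E(x)=\frac{c\,\nu(x)J_n+(x^\ell-1)Y(x)}{\Delta}
\end{equation}
for some $Y(x)\in M_n(\Z[x])$. Since $\tr P=0$, diagonalizing $T$ gives
\begin{equation}\label{eq:sum}
\tr(AP)=\sqrt\Delta\sum_{\zeta^\ell=1}\zeta\,\tr E(\zeta).
\end{equation}
If $\zeta^\ell=1\ne\zeta$, then $E(\zeta)$ is idempotent. Its rank $r(\zeta)=\tr E(\zeta)$ depends only on the order of $\zeta$, by Galois conjugation. The matrix $B(1)$ is symmetric with row sums $k$. Hence $E(1)$ has the eigenvalue $\kappa=(k-\theta_2)/\sqrt\Delta$ on the all-ones vector, and by \eqref{eq:E} its other $n-1$ eigenvalues lie in $\{0,1\}$.

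Fix an $\ell$th root of unity $\zeta$ with either $\zeta=1$ or $\zeta^p\neq1$, and put
\[F(t)=E\bigl(\zeta(1+\varpi t)\bigr),\qquad f(t,y)=\det\bigl(yI-F(t)\bigr).\]
Thus $F(0)=E(\zeta)$ and $F(1)=E(\zeta\eta)$. We claim that $f\in\frakR[t,y]$ and that its reduction $\overline f$ modulo $\p$ does not depend on $t$.

By \eqref{eq:E} and Lemma \ref{lem:local}, the matrix $Z=F^2-F$ has entries in $\frakR[t]$, and its reduction is $u(t)J_n$ for some $u\in\F[t]$ of degree at most $p-1$. Moreover, $u=0$ if $\zeta\neq1$. Let $y_1,\dots,y_n$ be the eigenvalues of $F(t)$ in an algebraic closure of the fraction field of $\frakR[t]$. The elements $y_i^2-y_i$ are the eigenvalues of $Z$, so each $y_i$ is integral over $\frakR[t]$. As $\frakR[t]$ is integrally closed, $f\in\frakR[t,y]$.

Reduce $\frakR[t][y_1,\dots,y_n]$ modulo a prime ideal lying over $\p[t]$. The quotient is a domain containing $\F[t]$, over which
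\[\prod_{i=1}^n\bigl(z-(\overline y_i^{\,2}-\overline y_i)\bigr)=\det(zI-uJ_n)=z^{n-1}(z-nu).\]
After renumbering, $\overline y_i\in\{0,1\}$ for $i<n$, and $h=\overline y_n$ satisfies $h^2-h=nu$. The sum of the $\overline y_i$ lies in $\F[t]$, so $h\in\F[t]$. Therefore, for some integer $s$,
\[\overline f(t,y)=y^{n-1-s}(y-1)^s\bigl(y-h(t)\bigr),\qquad \deg h\le\frac{p-1}2.\]
If $\zeta\ne1$, then $u=0$ and $h$ is constant. Suppose that $\zeta=1$. For $1\le j\le p-1$, the element $t_j=(\eta^j-1)/\varpi$ of $\frakR$ is congruent to $j$ modulo $\p$, and $F(t_j)=E(\eta^j)$ is an idempotent of rank $r(\eta)$. So $\overline f(j,y)$ is independent of $j$, and $h$ takes the same value at $p-1$ distinct points. Since $\deg h<p-1$, again $h$ is constant. This proves the claim.

Now compare the multiplicity of the root $y=1$ in $\overline f(0,y)$ and $\overline f(1,y)$. If $\zeta^p\neq1$, we get $r(\zeta)=r(\zeta\eta)$. Thus $r$ is constant on every nontrivial coset of $\langle\eta\rangle$, and these cosets contribute $0$ to \eqref{eq:sum}. If $\zeta=1$, we find that $\kappa$ is congruent modulo $\p$ to some $\epsilon\in\{0,1\}$, and that exactly $r(\eta)-\epsilon$ of the other eigenvalues of $E(1)$ equal $1$. Hence $\tr E(1)=r(\eta)+\kappa-\epsilon$, and \eqref{eq:sum} becomes
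\[\tr(AP)=\sqrt\Delta\Bigl(\kappa-\epsilon+r(\eta)\sum_{j=0}^{p-1}\eta^j\Bigr)=k-\theta_2-\epsilon\sqrt\Delta.\qedhere\]
\end{proof}

Proposition \ref{prop:matrix} applies to semiregular automorphisms of any SRG with integral eigenvalues. For PDSs it gives our main result; compare \cite[Theorem 3.12]{NS}.

\begin{thm}\label{thm:class}
Let $D$ be a regular $(v,k,\lambda,\mu)$-PDS in a group $G$, with $0<\mu<k$ and $\sqrt\Delta\in\Z$. If $g\in G$ and $g^{\Delta_0}\ne1$, then the order of $g$ divides $k-\theta_\alpha$ for exactly one $\alpha\in\{1,2\}$, and
\[|C_G(g)|\,|g^G\cap D|=k-\theta_\alpha.\]
More generally, if $N$ is a normal subgroup of $G$ and $g^{\Delta_0}\notin N$, then the order of $Ng$ in $G/N$ divides $k-\theta_\alpha$ for exactly one $\alpha$, and
\[|C_{G/N}(Ng)|\,|Ng^G\cap D|=k-\theta_\alpha.\]
\end{thm}
\begin{proof}
Let $\ell$ be the order of $Ng$. Proposition \ref{prop:matrix}, applied to $A_N$, and \eqref{eq:trace} give the second formula for some $\alpha$. Since $\ell$ divides $|C_{G/N}(Ng)|$, it divides $k-\theta_\alpha$. If $\ell$ divided both $k-\theta_1$ and $k-\theta_2$, then it would divide $\sqrt\Delta$ and hence $\Delta_0$. The first statement is the case $N=1$.
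\end{proof}

\begin{cor}
If $g^{\Delta_0}\neq1$, then $g^G$ meets both $D$ and its complement. In particular, the exponent of $Z(G)$ divides $\Delta_0$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:class} and \eqref{eq:range}, $0<\Phi(g)<v$.
\end{proof}

\subsection{Intersections of $D$ with cosets}\label{subsec:coset}

For abelian quotients, $\Delta_0$ can be lowered to $\sqrt\Delta$. The proof plays divisibility against size, as in the classical exponent bounds for abelian difference sets and PDSs (see \cite{Ma}). Compare \cite[Theorem 3.17]{NS}.

\begin{thm}\label{thm:coset}
Suppose that $G/N$ is abelian and $g^{\sqrt\Delta}\notin N$. Then $|G:N|$ divides $k-\theta_\alpha$ for exactly one $\alpha$, and
\[|Ng\cap D|=\frac{k-\theta_\alpha}{|G:N|}.\]
\end{thm}
\begin{proof}
Choose a prime $p$ such that the $p$-part of the order of $Ng$ exceeds $p^a=(\sqrt\Delta)_p$. Write $G/N=S\times S'$, where $S$ is the Sylow $p$-subgroup, and put
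\[S_0=\{y\in S:y^{p^a}=1\},\qquad M=|S|/p^{a+1}.\]
Then $Ng=xx'$ with $x\in S-S_0$ and $x'\in S'$. For $\psi\in\Irr(S')$ and $y\in S$, define
\[d_\psi(y)=\sum_{y'\in S'}\psi(y')\,|yy'\cap D|,\qquad \sigma_\psi(y)=\sum_{\xi\in X_\psi}\overline{\xi(y)},\]
where $X_\psi=\{\xi\in\Irr(S):(\xi\times\psi)(D)=\theta_1\}$. For $y\ne1$, Fourier inversion on $S$ gives
\begin{equation}\label{eq:fourier}
|S|\,d_\psi(y)=\begin{cases}\sqrt\Delta\,\sigma_\psi(y)&\text{if }\psi\ne1,\\ \sqrt\Delta\,\sigma_1(y)+k-\theta_2&\text{if }\psi=1.\end{cases}
\end{equation}

The set $X_\psi$ is closed under Galois conjugation, because $|S|$ and $|S'|$ are coprime. The primitive $p^j$th roots of unity sum to $0$ for $j\ge2$. So, if $\eta$ is a primitive $p$th root of unity,
\[\sigma_\psi(y)=|\{\xi\in X_\psi:\xi(y)=1\}|-|\{\xi\in X_\psi:\xi(y)=\eta\}|.\]
Let $y\notin S_0$. Both sets have size at most $M$, so $\sigma_\psi(y)$ is an integer in $[-M,M]$. Also $\sigma_1(y)\le M-1$, since $X_1$ omits the principal character.

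If $\psi\ne1$, then $d_\psi(y)$ is a rational algebraic integer, so $pM$ divides $\sigma_\psi(y)$ by \eqref{eq:fourier}. Hence $d_\psi(y)=0$. Similarly, the integers $\sigma_1(y)$ with $y\notin S_0$ are all congruent modulo $pM$. They lie in $[-M,M-1]$, so they are equal. Thus $d_1$ has a constant value $d$ on $S-S_0$.

For a nonprincipal character $\xi$ of $S/S_0$, we now have
\[\xi(D)=\bigl(k-d(|S|-|S_0|)\bigr)-d|S_0|=k-d|S|.\]
So $d|S|=k-\theta_\alpha$ for some $\alpha$, and Fourier inversion on $S'$ gives $|Ng\cap D|=d/|S'|=(k-\theta_\alpha)/|G:N|$. The index $\alpha$ is unique because $|G:N|\nmid\sqrt\Delta$.
\end{proof}

\subsection{Primes that divide $v$ but not $\Delta$}\label{subsec:coprime}

As in \cite{NS}, let $\Pi_\alpha$ be the set of primes dividing $v$ and $k-\theta_\alpha$ but not $\Delta$, and let $\pi_\alpha$ be the $\Pi_\alpha$-part of $v$. By \eqref{eq:D}, every prime dividing $v$ but not $\Delta$ lies in exactly one of $\Pi_1,\Pi_2$, and $\pi_\alpha$ divides $k-\theta_\alpha$. We always take $\{\alpha,\beta\}=\{1,2\}$.

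The next statement is a special case of Theorem \ref{thm:class}. It can also be deduced from the classical fact that the character of a projective $p$-adic lattice vanishes on $p$-singular elements.

\begin{cor}\label{cor:singular}
If the order of $g$ is divisible by a prime in $\Pi_\alpha$, then $\Phi(g)=k-\theta_\alpha$. In particular, no edge of the prime graph of $G$ joins $\Pi_1$ to $\Pi_2$.
\end{cor}

It follows that an abelian quotient of order coprime to $\Delta$ is a $\Pi_1$-group or a $\Pi_2$-group. The following theorem therefore contains \cite[Theorems 3.16, 3.17]{NS} and the congruence in \cite[Theorem 3.14]{NS}.

\begin{thm}\label{thm:quotient}
Let $N$ be a normal subgroup of $G$ such that $G/N$ is a $\Pi_\alpha$-group. Then
\[|N\cap D|=\frac{k-\theta_\alpha}{|G:N|}+\theta_\alpha,\qquad |Ng\cap D|=\frac{k-\theta_\alpha}{|G:N|}\quad(g\notin N).\]
Moreover, $v_q\equiv1\pmod{|G:N|}$ for every $q\in\Pi_\beta$.
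\end{thm}
\begin{proof}
Put $d=(k-\theta_\alpha)/|G:N|$. By Theorem \ref{thm:class}, the cosets in each nonidentity class of $G/N$ contain on average $d$ elements of $D$. So $|N\cap D|=k-(|G:N|-1)d=d+\theta_\alpha$. The symmetric matrix $A_N-\theta_\alpha I-dJ$ therefore has trace $0$. Its eigenvalues lie in $\{0,\theta_\beta-\theta_\alpha\}$, so it is the zero matrix, and $|Ng\cap D|=d$ for all $g\notin N$.

Let $Q$ be a Sylow $q$-subgroup of $G$. Then $Q\le N$, so $|G:N|$ divides $|N_G(Q)|$ by the Frattini argument. For each prime $p$ dividing $|G:N|$, a Sylow $p$-subgroup of $N_G(Q)$ acts semiregularly on $Q-\{1\}$ by Corollary \ref{cor:singular}. Hence $|G:N|$ divides $|Q|-1$.
\end{proof}

\begin{thm}\label{thm:parity}
If $v$ is even, then $\Delta$ is even; equivalently, $\lambda\equiv\mu\pmod2$.
\end{thm}
\begin{proof}
Suppose that $\Delta$ is odd, and let $g$ be an involution. By Corollary \ref{cor:singular} and \eqref{eq:range}, $0<\Phi(g)<v$, so there are involutions both inside and outside $D$. For any involution $z$, the map $(x,y)\mapsto(y,x)$ pairs off the solutions of $xy^{-1}=z$ in $D\times D$. Thus $\lambda$ and $\mu$ are both even, and so is $\Delta$, a contradiction.
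\end{proof}

We can now describe the groups that occur when $\gcd(v,\Delta)=1$. The same two families arise in the work of Gruenberg and Roggenkamp \cite{GR} on decomposable augmentation ideals.

\begin{thm}\label{thm:structure}
Suppose that $\gcd(v,\Delta)=1$. Then $G$ is a Frobenius or $2$-Frobenius group of odd order, and Corollary \ref{cor:singular} gives $|g^G\cap D|$ for every $g\neq1$. If $K$ and $L$ are as in Theorem \ref{thm:GK}, then for some $\alpha$,
\[|L:K|=\pi_\alpha\qquad\text{and}\qquad m_\alpha=|K|(\pi_\alpha-1).\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:parity}, $v$ is odd, so $G$ is solvable \cite{FT}. We have $v=\pi_1\pi_2$, and $\pi_i\le k-\theta_i<v$ for $i=1,2$. So $\Pi_1$ and $\Pi_2$ are both nonempty, and the prime graph is disconnected by Corollary \ref{cor:singular}. Theorem \ref{thm:GK} applies, and the two components must be $\Pi_1$ and $\Pi_2$. By \eqref{eq:frob}, $|L:K|=\pi_\alpha$ and $|K||G:L|=\pi_\beta$ for some $\alpha$.

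By \eqref{eq:mult}, $\pi_\beta\mid m_\alpha$ and $\pi_\alpha\mid m_\beta$. Thus $m_\alpha\equiv0\pmod{\pi_\beta}$ and $m_\alpha\equiv-1\pmod{\pi_\alpha}$. By \eqref{eq:frob}, the integer $|K|(\pi_\alpha-1)$ satisfies the same congruences. Both numbers lie between $0$ and $v-1$, so they are equal.
\end{proof}

\begin{rem}
Frobenius groups occur in the families of \cite[Section 4.3]{NS}. We have not been able to decide whether $2$-Frobenius groups occur. The conditions in Theorem \ref{thm:structure} do not exclude them: the parameters $(27951,4030,533,589)$ have $\sqrt\Delta=130$, $\pi_2=7$, and $m_2=11^3\cdot6$, as required for the group $\GF(11^3)\rtimes(C_7\rtimes C_3)$.
\end{rem}

\subsection{Some applications}\label{subsec:app}

The following was known for $s=t$ even, by work of Feng \cite{Feng} and of Ott (see \cite[Section 1]{NS}). It was also known for $t=s^2-s$ with $s$ even \cite[Proposition 3.19]{NS}; Swartz \cite{Swartz} has since shown that no quadrangle of that order exists for $s\ge3$.

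\begin{prop}
Let $s,t\ge2$. If $s+t$ is coprime to $(s+1)(st+1)$, then no group of automorphisms acts regularly on the points of a generalized quadrangle of order $(s,t)$.
\end{prop}
\begin{proof}
Such a group would contain an $((s+1)(st+1),s(t+1),s-1,t+1)$-PDS. Here $\sqrt\Delta=s+t$, $\pi_1=st+1$, $\pi_2=s+1$, and
\[\frac{m_1}{\pi_1-1}=\frac{(s+1)(t+1)}{s+t},\qquad\frac{m_2}{\pi_2-1}=\frac{s(st+1)}{s+t}.\]
One of these is an integer by Theorem \ref{thm:structure}. By coprimality, $s+t$ divides $t+1$ or $s$, which is impossible.
\end{proof}

\begin{ex}
Three parameter sets left undecided in \cite[Appendix C]{NS} admit no PDS. Theorem \ref{thm:parity} excludes $(216,90,39,36)$ and $(250,81,24,27)$. For $(495,190,85,65)$, Theorem \ref{thm:class} shows that the centralizer of an element of order $11$ has order dividing $165$. However, a group of order $495$ is solvable, and its Hall subgroups of order $99$ are abelian.

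The set $(343,162,81,72)$ was also beyond the computations in \cite{NS}, and here the only prime dividing $v$ divides $\Delta$. We have $\Delta_0=21$ and $k-\theta_1=147$. So in the nonabelian group of order $343$ and exponent $49$, each of the $42$ classes of elements of order $49$ must contain exactly $3$ elements of $D$.
\end{ex}

\section{Sharpness}\label{sect:sharp}

\subsection{PDSs attaining the bounds}

\begin{ex}\label{ex:lattice}
For $n\ge3$, let $D$ consist of the nonidentity elements of the two factors of $G=C_n\times C_n$. This is an $(n^2,2n-2,n-2,2)$-PDS with $\sqrt\Delta=n$. Since $\Phi$ takes only the values $0$ and $v$, both formulas in \eqref{eq:NS} fail for $N=1$ and every $g$, including elements of order $n$. So in Theorem \ref{thm:coset}, no value $\sqrt\Delta\ge3$ can be replaced by a proper divisor. The same holds for $\Delta_0$ in Theorem \ref{thm:class} when $\sqrt\Delta$ is also squarefree, since then $\Delta_0=\sqrt\Delta$.
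\end{ex}

\begin{prop}\label{prop:144}
There is a group of order $144$ with a regular $(144,39,6,12)$-PDS such that $\Phi(g)\notin\{k-\theta_1,k-\theta_2\}$ for elements $g$ of order $3$ and of order $8$. Here $\sqrt\Delta=12$ and $\Delta_0=24$. Thus Theorem \ref{thm:class} becomes false if $\Delta_0$ is replaced by $\sqrt\Delta$, or, for this PDS, by any proper divisor of $\Delta_0$.
\end{prop}
\begin{proof}
The Farad\v zev--Klin--Muzychuk graph \cite{FKM} (see also \cite{BVM}) is an SRG with these parameters on which $\PSL_3(3)$ acts transitively, with vertex stabilizer $H=C_{13}\rtimes C_3$. Its eigenvalues $3$ and $-9$ have multiplicities $104$ and $39$.

Let $G$ be the semidirect product of the group of order $9$ of transvections with a given axis and a Sylow $2$-subgroup of a Levi complement ${\rm GL}_2(3)$. The latter subgroup is semidihedral of order $16$, so $|G|=144$ and $G$ has elements of order $8$. The elements of order $3$ in $H$ are conjugate to field automorphisms of $\GF(27)$, so they have a single Jordan block and are not transvections. Hence $G$ meets every conjugate of $H$ trivially and acts regularly on the vertices. The graph is therefore $\Cay(G,D)$ for a regular PDS $D$.

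By the character table of $\PSL_3(3)$ \cite{Atlas}, the irreducible constituents of the permutation character on the cosets of $H$ have degrees $1,13,16,16,16,16,27,39$. No collection of the degrees $13,16,16,16,16,27$ sums to $39$, so the $(-9)$-eigenspace affords the irreducible character $\chi$ of degree $39$. A nonidentity element $g\in G$ fixes no vertex, so
\[\Phi(g)=39+3\bigl(-1-\chi(g)\bigr)-9\chi(g)=36-12\chi(g).\]
The character $\chi$ has the value $3$ on transvections and $1$ on elements of order $8$. These give $\Phi(g)=0$ and $\Phi(g)=24$, whereas $k-\theta_1=36$ and $k-\theta_2=48$.
\end{proof}

\subsection{Matrices attaining the bound}

If $(\sqrt\Delta)_p=p^a>1$, then $(\Delta_0)_p=p^{2a-1}$. Example \ref{ex:lattice} shows that this exponent is optimal in Proposition \ref{prop:matrix} when $a=1$. We now show that it is optimal for all $p$ and $a$. The construction uses the familiar fact that a sum of anticommuting involutions has scalar square, as in Huang's signing of the hypercube \cite{Huang}.

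\begin{prop}\label{prop:clifford}
For every prime $p$ and every $a\ge2$, there are matrices $A$ and $P$ that satisfy all hypotheses of Proposition \ref{prop:matrix} other than $\ell\nmid\Delta_0$, with $(\sqrt\Delta)_p=p^a$, $\ell=p^{2a-1}$, and $\tr(AP)\notin\{k-\theta_1,k-\theta_2\}$.
\end{prop}
\begin{proof}
Put $d=p^{2a-2}$, so that $\ell=pd$, and read subscripts modulo $d$. Let $U=(\Z^p)^{\otimes d}$, with basis indexed by $(\Z/p\Z)^d$. Let $\Gamma_i$ act as $2J_p-pI$ on the $i$th factor, and let $R$ be the matrix of the permutation
\[(x_1,\dots,x_d)\longmapsto(x_d+1,x_1,\dots,x_{d-1}).\]
The $\Gamma_i$ are symmetric and commute, $\Gamma_i^2=p^2I$, and $R\Gamma_iR^{-1}=\Gamma_{i+1}$. Since $R^d$ adds $1$ to every coordinate, all cycles of $R$ have length $\ell$. Only the $p$ constant tuples contribute to the trace of $\Gamma_1R$, so $\tr(\Gamma_1R)=2p$.

Let $\mathcal C$ be the Clifford algebra over $\Z$ with anticommuting generators $e_1,\dots,e_d$ and $e_i^2=1$. Let $\sigma$ be its automorphism $e_i\mapsto e_{i+1}$, and put $\omega=e_1\cdots e_d$. As $d\equiv0$ or $1\pmod4$, we have $\omega^2=1$. If $p=2$, let $V=\mathcal C$, with the monomials as basis. If $p$ is odd, then $\omega$ is central and fixed by $\sigma$, and we let $V=\mathcal C/(\omega-1)$, with the even monomials as basis. Define signed permutation matrices on $V$ by
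\[\Lambda_i(y)=e_iy,\qquad S(y)=\sigma(y)e_1.\]
The $\Lambda_i$ are anticommuting symmetric involutions, and $S\Lambda_iS^{-1}=\Lambda_{i+1}$. Also $S^d(y)=ye_d\cdots e_1=y\omega$, so $S^\ell=I$. The map $\Lambda_1S$ sends $y$ to $e_1\sigma(y)e_1$. The only basis elements that it fixes up to sign are $1$ and, for $p=2$, $\omega$, and it fixes each of these. So $\tr(\Lambda_1S)\in\{1,2\}$.

On $U\otimes V$, put
\[W=\sum_{i=1}^d\Gamma_i\otimes\Lambda_i,\qquad P_0=R\otimes S.\]
Then $W$ is symmetric and commutes with $P_0$, and
\[W^2=dp^2I=p^{2a}I,\qquad\tr(WP_0)=d\,\tr(\Gamma_1R)\tr(\Lambda_1S)\in\{2\ell,4\ell\}.\]
All cycles of the signed permutation $P_0$ have length $\ell$, and $P_0^\ell=I$. After changing the signs of some basis vectors, we may therefore assume that $P_0$ is a permutation matrix.

For odd $p$, let $X=W+p^aI$. For $p=2$, the entries of $W$ are even, and we let $X=(W+2^aI)/2$. In both cases $X^2=\delta X$ for a positive integer $\delta$ with $\delta_p=p^a$, and $\tr(XP_0)>0$. Finally, choose a prime $q\ne p$, and put
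\[A=X\otimes(qI-J_q),\qquad P=P_0\otimes I_q.\]
Then $A$ has row sums $0$ and $A^2=q\delta A$, so $k=\theta_2=c=0$ and $\theta_1=q\delta$. The trace $\tr(AP)=q(q-1)\tr(XP_0)$ is positive, whereas $k-\theta_1<0$ and $k-\theta_2=0$.
\end{proof}

\begin{rem}
The matrices in Proposition \ref{prop:clifford} are not adjacency matrices. They show that any further improvement of Theorem \ref{thm:class} must use more than the hypotheses of Proposition \ref{prop:matrix}. For PDSs, we have shown that the exponent $2a-1$ is attained when $a=1$ and when $p^a=4$. We leave the other cases open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \textit{Strongly regular graphs}, Cambridge University Press, 2022.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \textit{Atlas of finite groups}, Oxford University Press, 1985.

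\bibitem{DKW} S. De Winter, E. Kamischke, and Z. Wang, Automorphisms of strongly regular graphs with applications to partial difference sets, \textit{Des. Codes Cryptogr.} 79 (2016), 471--485.

\bibitem{FKM} I. A. Farad\v zev, M. H. Klin, and M. E. Muzichuk, Cellular rings and groups of automorphisms of graphs, in \textit{Investigations in algebraic theory of combinatorial objects}, Kluwer, 1994, 1--152.

\bibitem{FT} W. Feit and J. G. Thompson, Solvability of groups of odd order, \textit{Pacific J. Math.} 13 (1963), 775--1029.

\bibitem{Feng} T. Feng, On finite generalized quadrangles of even order, \textit{Adv. Math.} (2023).

\bibitem{GR} K. W. Gruenberg and K. W. Roggenkamp, Decomposition of the augmentation ideal and of the relation modules of a finite group, \textit{Proc. London Math. Soc.} (3) 31 (1975), 149--166.

\bibitem{Huang} H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \textit{Ann. of Math.} (2) 190 (2019), 949--955.

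\bibitem{Ishida} Y. Ishida, No involutions in the missing Moore graph, arXiv:2606.29183.

\bibitem{Ma} S. L. Ma, A survey of partial difference sets, \textit{Des. Codes Cryptogr.} 4 (1994), 221--261.

\bibitem{NS} S. R. Nelson and E. Swartz, Character theoretic techniques for nonabelian partial difference sets, arXiv:2507.23039.

\bibitem{Swartz} E. Swartz, Nonexistence of generalized quadrangles of order $(s,s^2-s)$ for $s\ge3$, arXiv:2612.45508.

\bibitem{ST} E. Swartz and G. Tauscheck, Restrictions on parameters of partial difference sets in nonabelian groups, \textit{J. Combin. Des.} 29 (2021), 38--51.

\bibitem{Wilde} T. Wilde, Orders of elements and zeros and heights of characters in a finite group, arXiv:math/0604337.

\bibitem{WildeProof} \textit{Wilde's conjecture and applications}, preprint, arXiv:2612.50201.

\bibitem{Williams} J. S. Williams, Prime graph components of finite groups, \textit{J. Algebra} 69 (1981), 487--513.

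\end{thebibliography}

\end{document}
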